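# Zero-noise limits live on Lyapunov stable chain transitive sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Dong, Jiang and Zhai proved that zero-noise limits of stationary measures are supported in the Birkhoff centre. We show that, under a weak nondegeneracy condition on the noise, they are supported in the Birkhoff centre of a compact set whose components are all Lyapunov stable and chain transitive. The dynamics is only assumed to be dissipative. The result covers diffusions, delay equations, Lévy noise, and reaction–diffusion and 2D Navier–Stokes equations with finite-dimensional noise. For elliptic diffusions we also remove the finiteness hypothesis from the Freidlin–Wentzell theorem on stationary measures, for all dissipative Lipschitz drifts in the plane, all dissipative $C^{1,1}$ drifts in $\mathbb R^3$, and a large class of drifts in every dimension.

## 1. Known results

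Let $\mu^\varepsilon$ be stationary measures for small random perturbations of a semiflow $\Phi$. A *zero-noise limit* is a weak limit of $\mu^{\varepsilon_n}$ with $\varepsilon_n\to0$.

Theorem 2.1 of [1] assumes that the perturbed process converges to $\Phi$ in probability, uniformly on compact sets. It concludes that every zero-noise limit is invariant and is supported in the Birkhoff centre $\mathcal B=\overline{\{x:x\in\omega(x)\}}$. Any stability conclusion needs a further condition on the noise [1, Proposition 3.2]. The sharper results known to me also restrict the dynamics.

* **Finitely many classes.** Freidlin and Wentzell [2, Ch. 6] assume that finitely many quasipotential classes contain all $\omega$-limit sets. They obtain a large deviation principle (LDP) for $\mu^\varepsilon$ and concentration on stable classes. See [3, 4] for developments on $\mathbb R^d$. Puhalskii [5] allows a locally finite set of equilibria.
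* **Special structures.** Repellers and certain saddle configurations are excluded in [6, 7]. Concentration on attractors, under further conditions, was studied by Ruelle, Kifer and Benaïm [8, 9, 10]. Benaïm's results concern recursive algorithms and include planar and gradient-like fields.
* **Infinitely many classes.** Jiang, Sheng and Wang [11] prove concentration on Lyapunov stable equilibria for irreducible cooperative ODEs. Their proof relies on the order structure.
* **Infinite dimensions.** For 2D Navier–Stokes with a general force, Martirosyan [12] proves exponential concentration near the $\omega$-limit points. The recent stationary LDPs of Bai, Feng and Zhao [13] assume a globally attracting equilibrium.

## 2. New results

### 2.1. Arbitrary dissipative semiflows

Let $\Phi$ be a continuous semiflow on a Polish space $(M,\rho)$. We assume that it is *dissipative*: bounded sets have bounded forward orbits, and a compact invariant set $\mathcal A$ attracts every bounded set. Write $A^r$ for the open $r$-neighbourhood of $A$.

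A compact invariant set $K$ is *Lyapunov stable* if for each $\eta>0$ there is $r>0$ with $\Phi_t(K^r)\subset K^\eta$ for all $t\ge0$. An *$(r,T)$-chain* is a sequence $x_0,\dots,x_n$, $n\ge1$, with $\rho(\Phi_Tx_{i-1},x_i)<r$. The set $K$ is *chain transitive* if, for all $r,T>0$, any point of $K$ is joined to any point of $K$ by an $(r,T)$-chain inside $K$.

Let $P_t^\varepsilon$ be Markov transition functions, and let $\mu^\varepsilon$ be any choice of stationary measures. Fix a speed $v(\varepsilon)\to\infty$. A quantity is *negligible* if it is at most $e^{-cv(\varepsilon)}$ for some $c>0$ and all small $\varepsilon$. We use two hypotheses on the noise.

**(U)** For every bounded $D$ and all $t,r>0$, the quantity $\sup_{x\in D}P_t^\varepsilon(x,M\setminus B(\Phi_tx,r))$ is negligible.

**(S)** For every $x\in\mathcal A$ and $\gamma>0$ there is $r>0$ such that, for each $y\in B(x,r)$ and $t>0$,
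$$\inf_{x'\in B(x,r)}P_t^\varepsilon(x',B(\Phi_ty,\gamma))\ge e^{-\gamma v(\varepsilon)}\qquad\text{for }\varepsilon<\varepsilon_0(x,\gamma,y,t).$$

Thus (S) says that following a nearby orbit is cheap. Define
$$Z=\{x:\ \mu^\varepsilon(O)\text{ is not negligible for any open }O\ni x\}.$$

**Theorem 1.** *Assume (U) and (S).*

1. *The set $Z$ is compact and invariant. For every bounded Borel set $D$ and every open $N\supset Z$, the mass $\mu^\varepsilon(D\setminus N)$ is negligible.*
2. *The set $Z$ is Lyapunov stable. Each of its connected components is invariant, Lyapunov stable and chain transitive.*
3. *Every zero-noise limit is invariant and is supported in the Birkhoff centre of $\Phi|_Z$.*

No LDP, exponential tightness or uniqueness of $\mu^\varepsilon$ is assumed.

**Theorem 2.** *Hypotheses (U) and (S) hold in the following cases. In (a) and (b), assume that solutions do not explode and that the noiseless equation is dissipative.*

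**(a)** *The equation $dX(t)=b(X_t)dt+\varepsilon\sigma(X_t)dW$ on $M=C([-\tau,0],\mathbb R^d)$, where $\tau\ge0$ and $X_t$ is the segment process. Here $b,\sigma$ are Lipschitz on bounded sets, and $\sigma\sigma^T$ is uniformly positive definite on bounded sets. The speed is $\varepsilon^{-2}$.*

**(b)** *The equation $dX=b(X)dt+\varepsilon\,dL$ on $\mathbb R^d$, with $b$ locally Lipschitz. Here $L$ is a Lévy process with bounded jumps, whose Lévy measure is not carried by any half-space $\{z:\langle \xi,z\rangle\ge0\}$, $\xi\neq0$. The speed is $\varepsilon^{-1}\log(1/\varepsilon)$.*

**(c)** *The equation $dX=(-\nu AX+F(X))dt+\varepsilon\sigma(X)dW$ on a bounded smooth domain with Dirichlet conditions, in its $L^2$ phase space $H$. The deterministic part is either*

* *the reaction–diffusion equation whose nonlinearity $g$ is a polynomial of odd degree with negative leading coefficient, or*
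* *the 2D Navier–Stokes equation with any viscosity $\nu>0$ and any force $f\in H$.*

*The map $\sigma$ from $H$ to the Hilbert–Schmidt operators $\ell^2\to H$ is Lipschitz. Moreover $\sigma(u)G(u)=\Pi_N$ for a continuous $G:H\to\mathcal L(H,\ell^2)$ that is bounded on bounded sets. Here $\Pi_N$ projects onto the first $N$ eigenfunctions of $A$, and $N$ exceeds a threshold depending only on the deterministic equation. The speed is $\varepsilon^{-2}$.*

For example, take $u_t=u_{xx}+\lambda^2u(1-u^2)$ on $(0,1)$ with $\lambda>\pi$. Theorem 4.3 of [1] allows mass on every equilibrium. The chain transitive sets are single equilibria, so with the noise in (c) only the two stable ones can carry mass.

The support of a zero-noise limit need not itself be stable. In [1, Example 3] the limit is the Dirac mass at a saddle, and $Z$ is the attracting lemniscate through it.

### 2.2. Exact determination for diffusions

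Consider $dX=b(X)dt+\varepsilon\sigma(X)dW$ on $\mathbb R^d$, with $b,\sigma$ locally Lipschitz and $a=\sigma\sigma^T$ positive definite. Assume that for some $\theta>0$ and $R\ge1$,
$$\langle b(x),x\rangle+\theta\|\sigma(x)\|_{HS}^2\le-\theta\qquad(|x|\ge R).\tag{D}$$
For small $\varepsilon$ there is a unique stationary measure $\mu^\varepsilon$, and Theorem 1 applies. Put
$$S_T(\varphi)=\tfrac12\int_0^T|a(\varphi)^{-1/2}(\dot\varphi-b(\varphi))|^2dt,\qquad V(x,y)=\inf_{T\ge0}\ \inf_{\varphi(0)=x,\ \varphi(T)=y}S_T(\varphi).$$
Let $\delta(x,y)=V(x,y)+V(y,x)$. The *classes* are the equivalence classes of the relation $\delta=0$. A *quasi-attractor* is an intersection of attractors.

For a finite set $F\subset\mathcal B$ and $x\in F$, let $T_F(x)$ be the minimum of $\sum_{y\to z}V(y,z)$ over spanning trees of $F$ directed towards $x$. Set
$$I_F(y)=\min_{x\in F}\,[T_F(x)+V(x,y)]-\min_FT_F .$$
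We replace the finiteness hypothesis of [2] by a Sard property.

**(Sa)** Every $u:\mathcal B\to\mathbb R$ with $|u(x)-u(y)|\le\delta(x,y)$ has a Lebesgue-null image.

**Theorem 3.** *Assume (D). Then (Sa) holds in each of these cases:*

* *(i) $d\le2$;*
* *(ii) $d=3$ and $b\in C^{1,1}_{\rm loc}$;*
* *(iii) $b\in C^d$, and all but countably many minimal sets are equilibria or periodic orbits;*
* *(iv) $\mathcal B$ meets only countably many classes.*

*Whenever (Sa) holds, the following are true.*

1. *As $F\to\mathcal B$ in the Hausdorff metric, $I_F$ converges locally uniformly to a function $I$.*
2. *The whole family $\mu^\varepsilon$ satisfies the LDP with speed $\varepsilon^{-2}$ and good rate function $I$. Moreover $Z=\{I=0\}$.*
3. *Each component of $Z$ is a single class and a chain transitive quasi-attractor.*

Cases (i) and (ii) make no assumption on the recurrent dynamics. Case (iii) includes smooth gradient-like systems and smooth systems with the Poincaré–Bendixson property, in every dimension.

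The last result shows that "Lyapunov stable" cannot be upgraded to "quasi-attractor" in Theorem 1. It also shows that the smoothness in (iii) must grow with the dimension.

**Proposition 4.** *For each $d\ge4$ there is a gradient drift $b\in C^{d-3}(\mathbb R^d)$, satisfying (D) with $\sigma=\mathrm{Id}$, for which $Z$ is nonempty and meets no chain transitive quasi-attractor.*

I do not know whether the full family satisfies an LDP when (Sa) fails.

**Borrowed ideas.** Passing flux balance to the large deviation limit is Puhalskii's idea [5], and the tree weights are from [2]. The verification of (Sa) adapts the work of Mather and of Fathi, Figalli and Rifford [14] on the Mather quotient. The feedback used for Theorem 2(c) is the Foias–Prodi device, familiar from coupling proofs of ergodicity.

## 3. Proof of Theorem 1

For a Borel set $G$, stationarity says that outflow equals inflow:
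$$\int_GP_t^\varepsilon(x,G^c)\,\mu^\varepsilon(dx)=\int_{G^c}P_t^\varepsilon(x,G)\,\mu^\varepsilon(dx).\tag{1}$$
By (U), if $O$ is bounded and $(\Phi_tO)^r\subset G$ for some $r>0$, then
$$P_t^\varepsilon(\cdot,G)\ge\tfrac12\ \text{ on }O\text{ for small }\varepsilon.\tag{2}$$

**Step 1: concentration.** Let $D$ be bounded and $G=\mathcal A^r$. Choose $t$ with $\Phi_t(D\cup G)\subset\mathcal A^{r/2}$. The outflow in (1) is negligible by (U). The inflow is at least $\frac12\mu^\varepsilon(D\setminus G)$ by (2). Hence $\mu^\varepsilon(D\setminus\mathcal A^r)$ is negligible for every $r>0$. So the closed set $Z$ lies in $\mathcal A$ and is compact.

Let $N\supset Z$ be open. Cover $\mathcal A\setminus N$ by finitely many open sets of negligible mass. Together with $N$ they cover some $\mathcal A^r$. Hence $\mu^\varepsilon(D\setminus N)$ is negligible.

**Step 2: forward invariance.** Let $x\in Z$, and let $G\ni\Phi_tx$ be open. For a small ball $O$ about $x$, stationarity and (2) give $\mu^\varepsilon(G)\ge\frac12\mu^\varepsilon(O)$. Thus $\Phi_tx\in Z$.

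**Step 3: chain recurrence inside $Z$.** Fix $x\in Z$ and $r,T>0$, and put $f=\Phi_T$. Let $E$ be the set of endpoints of $(r,T)$-chains in $Z$ that start at $x$. We claim that $x\in E$.

Let $C=f(\overline E\cup\{x\})$, a compact subset of $Z$. By continuity of $f$, we have $Z\cap C^r\subset E$. Put $G=C^{r/2}$. Then $f(Z\cap\overline G)\subset C$, so
$$N=(M\setminus\overline G)\cup f^{-1}(C^{r/4})$$
is an open neighbourhood of $Z$. The outflow from $G$ at time $T$ is at most
$$\mu^\varepsilon(G\setminus N)+\sup_{z\in G}P_T^\varepsilon(z,M\setminus B(fz,r/4)).$$
This is negligible by Step 1 and (U).

Suppose $x\notin E$. Then $x\notin C^r$, while $fx\in C$. A small ball $O$ about $x$ is therefore disjoint from $G$ and satisfies $f(O)\subset C^{r/4}$. By (2), the inflow is at least $\frac12\mu^\varepsilon(O)$. By (1), $\mu^\varepsilon(O)$ is negligible, which contradicts $x\in Z$. The claim follows.

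In particular, $x$ lies within $r$ of the compact set $f(Z)$ for every $r$. So $\Phi_TZ=Z$.

**Step 4: stability of $Z$.** Fix $\eta>0$. By Step 1 there is $c>0$ with
$$\mu^\varepsilon(Z^{2\eta}\setminus Z^{\eta/2})\le e^{-cv(\varepsilon)}$$
for small $\varepsilon$. Choose $\gamma<\min(c,\eta/2)$. For $x\in Z$ take $r=r(x)$ from (S). Shrinking $r$ preserves (S), so we may assume $r<\eta$.

Suppose the orbit of some $y\in B(x,r)$ leaves $Z^\eta$. Then $\operatorname{dist}(\Phi_ty,Z)=\eta$ for some $t>0$, and so $B(\Phi_ty,\gamma)\subset Z^{2\eta}\setminus Z^{\eta/2}$. Stationarity and (S) give
$$e^{-cv(\varepsilon)}\ge\mu^\varepsilon(B(\Phi_ty,\gamma))\ge e^{-\gamma v(\varepsilon)}\mu^\varepsilon(B(x,r))$$
for small $\varepsilon$. This contradicts $x\in Z$. Hence all orbits starting in the neighbourhood $\bigcup_{x\in Z}B(x,r(x))$ of $Z$ stay in $Z^\eta$.

**Step 5: components.** Orbits are connected, so $\Phi_t$ maps each component $K$ of $Z$ into itself. Since $\Phi_tZ=Z$, it follows that $\Phi_tK=K$.

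Given $\eta>0$, compactness of $Z$ provides a relatively clopen set $Z'\subset Z$ with $K\subset Z'\subset K^\eta$. This set is a union of components, so it is invariant. Choose $\eta'<\eta$ with $2\eta'<\operatorname{dist}(Z',Z\setminus Z')$. An orbit starting close enough to $K$ stays in $Z^{\eta'}$ by Step 4. Being connected, it stays in $(Z')^{\eta'}\subset K^{2\eta}$. So $K$ is Lyapunov stable.

Now fix $r,T>0$. Choose $\eta<r/3$ so that $\rho(\Phi_Tz,\Phi_Tz')<r/3$ whenever $z,z'\in Z$ and $\rho(z,z')<\eta$. Take $Z'$ and $\eta'$ as above. By Step 3, each $x\in K$ is joined to itself by an $(\eta',T)$-chain in $Z$, and this chain stays in $Z'$. Replacing its points by nearest points of $K$ gives an $(r,T)$-chain in $K$ from $x$ to itself.

Changing the last point joins $x$ to any point of $K\cap B(x,r)$ by a $(2r,T)$-chain. Since $K$ is connected, concatenations of such chains join any two of its points.

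**Step 6: limits.** Let $\mu$ be a zero-noise limit. The portmanteau theorem gives $\operatorname{supp}\mu\subset Z$. Hypothesis (U) implies the hypothesis of [1, Theorem 2.1], so $\mu$ is invariant. Poincaré recurrence for $\Phi|_Z$ completes the proof. ∎

## 4. Proof of Theorem 2

We may assume $r,\gamma\le1$. We use two standard facts.

**(M)** If a continuous local martingale $m$ starts at $0$ and $\langle m\rangle_t\le C\varepsilon^2$, then
$$P(\sup_{s\le t}|m_s|\ge\alpha)\le2e^{-\alpha^2/(2C\varepsilon^2)}.$$

**(G)** Let $h$ be progressive with $\int_0^t|h|^2\le\eta$ almost surely. Define $Q$ by the Girsanov density of $\varepsilon^{-1}\int h\,dW$. Under $Q$, the process $X$ has the additional drift $\sigma h$ and is driven by a Wiener process $\widetilde W$. The density has second moment at most $e^{\eta/\varepsilon^2}$. By Cauchy–Schwarz,
$$P(E)\ge Q(E)^2e^{-\eta/\varepsilon^2}.$$

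**(a)** Stop $X$ when it first reaches distance $r$ from the deterministic solution. Until then all segments lie in a fixed bounded set. By Gronwall's inequality, stopping by time $t$ forces the stopped integral $\varepsilon\int\sigma\,dW$ to reach size $re^{-Ct}$. So (M) gives (U).

For (S), let $x',y\in B(x,r)$, and let $y(s)$ be the deterministic solution from $y$. Define $\psi=x'$ on $[-\tau,0]$. For $s\ge0$ put
$$\psi(s)=y(s)+(1-s)_+(x'(0)-y(0)),\qquad e(s)=\dot\psi(s)-b(\psi_s).$$
Then $\|\psi_s-y_s\|\le2r$ and $|e(s)|\le Cr\,1_{\{s\le1+\tau\}}$.

Let $\zeta$ be the first time that $|X-\psi|=\gamma/2$. Take $h=\sigma^T(\sigma\sigma^T)^{-1}(X_s)\,e(s)$ before $\zeta$, and $h=0$ afterwards. Then $\int|h|^2\le C'r^2$, with $C'$ independent of $t,r,x',y$. Under $Q$, before $\zeta$,
$$d(X-\psi)=(b(X_s)-b(\psi_s))\,ds+\varepsilon\sigma\,d\widetilde W .$$
Gronwall's inequality and (M) give $Q(\zeta>t)\to1$, uniformly in $x'$. By (G), $P(\zeta>t)\ge\frac14e^{-C'r^2/\varepsilon^2}$ for small $\varepsilon$. Choosing $r$ with $C'r^2<\gamma$ and $2r<\gamma/2$ proves (S).

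**(b)** Let $J$ bound the jumps. By the Lévy–Khintchine formula, $\log \mathbb E e^{\lambda\langle\xi,L_1\rangle}\le Ce^{2J\lambda}$ for $|\xi|=1$ and $\lambda\ge0$. The maximal inequality with $\lambda=\log(1/\varepsilon)/(2J)$ gives
$$P\big(\sup_{s\le t}\varepsilon\langle\xi,L_s\rangle\ge\alpha\big)\le\exp\big(-\alpha v(\varepsilon)/(2J)+Ct/\varepsilon\big).$$
Together with Gronwall's inequality, this proves (U).

For (S), use $\psi$ and $e$ from (a) with $\tau=0$. Let $\Lambda$ be the Lévy measure. By hypothesis, finitely many nonzero points of its support positively span $\mathbb R^d$. For small disjoint balls $O_j$ about these points, the vectors $m_j=\int_{O_j}z\,\Lambda(dz)$ also positively span. Write $e(s)=\sum_j\alpha_j(s)m_j$ with measurable coefficients $0\le\alpha_j\le Cr1_{[0,1]}$.

Let $Q$ multiply the jump intensity on $O_j$ by $\phi_j(s)=1+\alpha_j(s)/\varepsilon$. For small $\varepsilon$, its relative entropy is
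$$\mathcal H=\sum_j\Lambda(O_j)\int_0^t(\phi_j\log\phi_j-\phi_j+1)\,ds\le C'r\,v(\varepsilon),$$
with $C'$ independent of $t,r,x',y$.

Under $Q$, the process $\varepsilon L_s-\int_0^se$ is a drift of size $O(\varepsilon)$ plus a martingale of variance $O(\varepsilon)$. By the inequalities of Doob and Gronwall, the event $E=\{\sup_{s\le t}|X-\psi|<\gamma/2\}$ has $Q(E)\ge\frac12$ for small $\varepsilon$, uniformly in $x'$. The entropy inequality $Q(E)\log(1/P(E))\le\mathcal H+\log2$ gives $P(E)\ge\frac14e^{-2C'rv(\varepsilon)}$. Taking $r$ small proves (S).

**(c)** Dissipativity is classical [15]. For well-posedness and Itô's formula see [1, §4] and [16]. Write $|\cdot|$ for the norm of $H$, put $\|w\|=|A^{1/2}w|$, and let $\lambda_j$ be the eigenvalues of $A$. In both equations,
$$2\langle F(u)-F(y),u-y\rangle\le\nu\|u-y\|^2+\kappa(y)|u-y|^2.\tag{3}$$
For reaction–diffusion, $\kappa=2(\sup g')_+$. For Navier–Stokes, Ladyzhenskaya's inequality gives $\kappa(y)=C\nu^{-1}\|y\|^2$, and deterministic solutions satisfy
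$$\nu\int_0^s\|y\|^2\le|y(0)|^2+s|f|^2/(\nu\lambda_1).$$
So in both cases, for $y$ in a bounded set $D$,
$$k(s):=\int_0^s\kappa(\Phi_{s'}y)\,ds'\le C_D+\kappa_0s,$$
where $C_D\ge0$ and $\kappa_0$ is independent of $D$. Put $\lambda=\kappa_0+1$. The threshold on $N$ is $\nu\lambda_{N+1}\ge\lambda$. It implies
$$\nu\|w\|^2+\lambda|\Pi_Nw|^2\ge\lambda|w|^2.\tag{4}$$

Let $w(s)=X(s)-\Phi_sy$. For (U), start $X$ at $y$ and stop when $|w|=r$. Itô's formula and (3) give
$$e^{-k(s)}|w(s)|^2\le C\varepsilon^2s+m_s,\qquad\langle m\rangle_s\le C\varepsilon^2s.$$
Now (M) proves (U).

For (S), take $D=B(x,1)$ and start $X$ at $x'$. Let $\zeta$ be the first time that $|w(s)|^2=8r^2e^{C_D-s}$. Assume $r$ is so small that $8r^2e^{C_D}<\gamma^2$. Take $h=-\frac\lambda2G(X)w$ before $\zeta$, and $h=0$ afterwards. Then $\int|h|^2\le C'r^2$, with $C'$ independent of $t,r,x',y$.

Under $Q$, for $s\le t\wedge\zeta$, Itô's formula with (3) and (4) gives
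$$e^{\lambda s-k(s)}|w(s)|^2\le4r^2+C_t\varepsilon^2+m_s,\qquad\langle m\rangle_s\le C_t\varepsilon^2.$$
At $s=\zeta$ the left side is at least $8r^2$. By (M), $Q(\zeta>t)\to1$ uniformly in $x'$. On $\{\zeta>t\}$ we have $|w(t)|<\gamma$. So (G) proves (S) once $C'r^2<\gamma$. ∎

## 5. Proof of Theorem 3

### 5.1. Preliminaries

The function $V$ satisfies the triangle inequality. Segments travelled at unit speed give $V(x,y)\le C|x-y|$ on bounded sets. Hence $V$ is locally Lipschitz.

Write a path of finite action as $\dot\varphi=b+\sigma h$ with $S_T=\frac12\int|h|^2$. Where $|\varphi|\ge R$, condition (D) gives $\frac d{dt}\log|\varphi|\le|h|^2/(4\theta)$. Therefore
$$\sup_{[0,T]}|\varphi|\le\max(R,|\varphi(0)|)\,e^{S_T(\varphi)/(2\theta)}.\tag{5}$$

Let $p=2\theta/\varepsilon^2>2$. By (D), the generator satisfies
$$\mathcal L^\varepsilon|x|^p\le p\,(CR^{p-2}-\theta|x|^{p-2}).$$
The standard Lyapunov argument gives non-explosion, existence of $\mu^\varepsilon$ (unique by ellipticity), and the bounds
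$$\int|x|^{p-2}d\mu^\varepsilon\le\frac{CR^{p-2}}\theta,\qquad P_x\big(\sup_{[0,T]}|X|\ge R'\big)\le\frac{|x|^p+CpR^{p-2}T}{(R')^p}.$$

The first bound is exponential tightness. So every sequence $\varepsilon_n\to0$ has a subsequence along which $\mu^\varepsilon$ satisfies an LDP with a good rate function $I$ [17, Lemma 4.1.23]. Call any such $I$ a *limit rate*.

For bounded Lipschitz coefficients, paths started at $x_\varepsilon\to x$ satisfy the LDP with rate $S_T$ restricted to $\varphi(0)=x$ [17, Theorem 5.6.12]. The second bound and (5) extend this to our coefficients by truncation. An LDP for the initial law and such an LDP for the conditional laws combine by adding the rates [18, Theorem 2.3]. The sum is good by (5). Thus:

**(LD)** Along the subsequence, the stationary process satisfies the LDP in $C([0,T],\mathbb R^d)$ with good rate $I(\varphi(0))+S_T(\varphi)$.

By contraction to time $T$,
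$$I(y)=\min\{I(\varphi(0))+S_T(\varphi):\varphi(T)=y\}.\tag{6}$$
In particular $I(y)\le I(x)+V(x,y)$, so $I$ is finite and locally Lipschitz.

**Lemma 5.** *For each $r>0$,*
$$L_n:=\inf\{I(\varphi(0))+S_n(\varphi):\ \varphi(k)\notin\mathcal B^r\text{ for }k=0,\dots,n\}\longrightarrow\infty .$$

*Proof.* Otherwise there are arbitrarily long such paths of bounded cost. By goodness of $I$ and (5), they lie in one compact set. For each $m$ they contain blocks $[jm,(j+1)m]$ of arbitrarily small action. A limit of such blocks gives a point $z_m$ of that compact set with $\Phi_kz_m\notin\mathcal B^r$ for $0\le k\le m$.

Let $z$ be a limit point of $(z_m)$. The closure of its forward $\Phi_1$-orbit is compact, forward invariant under $\Phi_1$, and disjoint from $\mathcal B$. By Birkhoff's recurrence theorem it contains a recurrent point, a contradiction. ∎

### 5.2. Balance equations

Call a continuous function $I$ *balanced* if it has the following two properties.

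**(B1)** $\min I=0$, and $I(y)=\min_{x\in\mathcal B}[I(x)+V(x,y)]$ for all $y$.

**(B2)** For every partition of $\mathcal B$ into nonempty compact sets $\mathcal B_1,\mathcal B_2$, we have $J_{12}=J_{21}$, where
$$J_{ij}=\min_{x\in\mathcal B_i,\ y\in\mathcal B_j}[I(x)+V(x,y)].$$

**Lemma 6.** *Every limit rate is balanced.*

*Proof.* Fix $y$ and $r$, and take a minimiser in (6) with $T=n$ large. By Lemma 5 it visits a point $z\in\mathcal B^r$. Splitting the path there gives $I(y)\ge I(z)+V(z,y)$. Letting $r\to0$ proves (B1).

For (B2), let $G_i=\mathcal B_i^r$, with $r$ so small that the closures are disjoint. Put $G=G_1\cup G_2$. Observe the stationary process at integer times. Let $q_{ij}$ be the probability that $X_0\in G_i$ and the next visit to $G$ is in $G_j$.

The first-return chain preserves $\mu^\varepsilon|_G$. Hence $q_{21}+q_{22}=\mu^\varepsilon(G_2)=q_{12}+q_{22}$, and so $q_{12}=q_{21}$. For every $n$, stationarity gives
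$$P(X_0\in G_1,X_n\in G_2)\le nq_{12},$$
$$q_{21}\le\sum_{k=1}^nP(X_0\in\overline G_2,X_k\in\overline G_1)+P(X_1,\dots,X_n\notin G).$$

The set $\mathcal B_2$ is invariant, because it is clopen in $\mathcal B$. A path ending in $\mathcal B_2$ can therefore be prolonged inside $\mathcal B_2$ to an integer time at no cost. The first inequality and (LD) give
$$\liminf\varepsilon^2\log q_{12}\ge-J_{12}.$$
The second inequality and (LD) give
$$\limsup\varepsilon^2\log q_{21}\le-\min(J_{21}-Cr,\,L_{n-1}).$$
Let $n\to\infty$ and then $r\to0$. This yields $J_{12}\ge J_{21}$, and symmetry gives equality. ∎

**Lemma 7.** *Under (Sa) there is at most one balanced function.*

*Proof.* Let $I,I'$ be balanced and put $u=I-I'$. By (B1), $|u(x)-u(y)|\le\delta(x,y)$ on $\mathcal B$. So $u(\mathcal B)$ is null.

Suppose $u$ is not constant on $\mathcal B$. Choose $c\notin u(\mathcal B)$ between its extreme values. Then $\mathcal B_1=\mathcal B\cap\{u>c\}$ and $\mathcal B_2=\mathcal B\cap\{u<c\}$ partition $\mathcal B$ into nonempty compact sets. We obtain
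$$J_{12}>J'_{12}+c=J'_{21}+c>J_{21},$$
which contradicts (B2). So $u$ is constant on $\mathcal B$. By (B1) it is constant everywhere, and the constant is $0$. ∎

### 5.3. Conclusions 1–3

**Conclusion 2.** By Lemmas 6 and 7, all limit rates equal one function $I$. So the whole family satisfies the LDP. The LDP bounds for small balls give $Z=\{I=0\}$.

**Conclusion 1.** Consider the Markov chain on $F$ with jump rates $e^{-nV(x,y)}$. By the Markov chain tree formula [2, Ch. 6, Lemma 3.1], its stationary law $\pi_n$ satisfies
$$-n^{-1}\log\pi_n(x)\to t(x):=T_F(x)-\min T_F .$$
Stationarity at $y$ gives $\pi_n(x)e^{-nV(x,y)}\le|F|\,\pi_n(y)$. Hence $t(y)\le t(x)+V(x,y)$, and so $I_F=t$ on $F$. Thus $I_F$ satisfies (B1) with $F$ in place of $\mathcal B$. Equality of the two fluxes across each partition of $F$ gives (B2) for $F$.

The functions $I_F$ are locally equi-Lipschitz, and each vanishes somewhere on $\mathcal B$. They therefore form a precompact family. If $F\to\mathcal B$, then $F\cap\mathcal B_i\to\mathcal B_i$ for every partition as in (B2). So every limit of $I_F$ is balanced, and it equals $I$ by Lemma 7.

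**Conclusion 3.** Let $K$ be a component of $Z$. Fix $x\in K$ and put $u=V(x,\cdot)$. This function is continuous and nonincreasing along orbits, and it is proper by (5).

The sets $\{u<\eta\}$ are path-connected, so $\{u=0\}$ is a nested intersection of compact connected sets. It is therefore connected. It lies in $Z$ because $I\le I(x)+u=u$. Hence $\{u=0\}\subset K$.

By (Sa), there are arbitrarily small $c>0$ outside $u(\mathcal B)$. The set $N_c=\{u\le c\}$ is compact and forward invariant. Every $\omega$-limit set meets $\mathcal B$, so every orbit in $N_c$ eventually enters $\{u<c\}$. By compactness and monotonicity, $\Phi_TN_c\subset\{u\le c'\}$ for some $T>0$ and $c'<c$.

It follows that $A_c=\bigcap_{t\ge0}\Phi_tN_c$ is an attractor. Also, $(r,T)$-chains from $x$ stay in $N_c$ when $r$ is small. By Theorem 1, $K$ is chain transitive and invariant, so $K\subset A_c$. Therefore
$$K\subset\bigcap_cA_c\subset\{u=0\}\subset K.$$
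So $K$ is a quasi-attractor. Since $K=\{V(x,\cdot)=0\}$ for every $x\in K$, it is a single class.

### 5.4. Verification of (Sa)

We use two classical lemmas, both stated in [14].

* **Ferry's lemma.** Let $k\ge2$ and $E\subset\mathbb R^k$. If $u:E\to\mathbb R$ satisfies $|u(x)-u(y)|\le C|x-y|^k$, then $u(E)$ is null.
* **Morse's vanishing lemma.** Let $E$ be a subset of an open set $\Omega\subset\mathbb R^n$, and let $k\ge1$. Then $E$ is a countable union of sets $E_i$, each contained in a compact $C^1$-embedded disc $D_i\subset\Omega$, with the following property. Every $g\in C^k(\Omega)$ vanishing on $E$ satisfies $|g(z')|\le C_{i,g}|z-z'|^k$ for $z\in E_i$ and $z'\in D_i$.

The path $\Phi_tx+\frac tT(y-\Phi_Tx)$ shows that
$$V(x,y)\le C|y-\Phi_Tx|^2\tag{7}$$
for $x,y$ in a bounded set and $T$ in a compact subset of $(0,\infty)$.

If $x$ is recurrent, then $\delta(x,\Phi_tx)=0$ for all $t\ge0$, since $V$ is continuous. By continuity again, this holds for all $x\in\mathcal B$. So for $x,y\in\mathcal B$, (7) gives
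$$V(x,y)\le V(x,\Phi_1y)\le C|x-y|^2.\tag{8}$$
Let $u$ be as in (Sa). It is continuous and constant on classes, hence constant on orbit closures in $\mathcal B$. Case (iv) is now immediate.

**Case (i).** Apply (8) and Ferry's lemma with $k=2$. For $d=1$, regard $\mathbb R$ as a subset of $\mathbb R^2$.

**Case (ii).** Every nonconstant orbit meets one of the countably many planes $\{x_i=q\}$ with $q\in\mathbb Q$. By (8) and Ferry's lemma, the part of $\mathcal B$ in each such plane has null image.

Let $x,y$ be equilibria at distance $r$. Since $b\in C^{1,1}_{\rm loc}$ vanishes at both points, $|b|\le Cr^2$ on the segment between them. Travelling this segment in time $1/r$ costs at most $Cr^3$. So $\delta(x,y)\le Cr^3$. Ferry's lemma with $k=3$ shows that the equilibria have null image.

**Case (iii).** Each orbit closure in $\mathcal B$ contains a minimal set. So it suffices to treat equilibria and periodic points. Apply Morse's lemma with $k=d$ to the zero set $E$ of the $C^d$ map
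$$g(x,T)=\Phi_Tx-x,\qquad(x,T)\in\mathbb R^d\times(1,\infty).$$
Take $(x,T),(x',T')\in E_i$ at distance $r$. They are joined in $D_i$ by a curve of length at most $Cr$, and $|g|\le Cr^d$ along this curve.

Divide the curve into at most $Cr^{1-d}$ arcs of length at most $r^d$, with division points $(x_j,T_j)$. Then $|x_{j+1}-\Phi_{T_j}x_j|\le Cr^d$, so $V(x_j,x_{j+1})\le Cr^{2d}$ by (7). Summing in both directions gives $\delta(x,x')\le Cr^{d+1}$.

Apply Ferry's lemma in $\mathbb R^{d+1}$ to the function $(x,T)\mapsto u(x)$ on each $E_i$. It shows that the equilibria and periodic points have null image. ∎

## 6. Proof of Proposition 4

Whitney [19] constructed $w\in C^{d-2}(\mathbb R^{d-1})$ that is nonconstant on a compact arc $\Gamma$ of its critical points. We may assume that $w$ has compact support, and that $w(p)=0$ and $w(q)=1$ for some $p,q\in\Gamma$.

Choose a smooth $g\ge0$ that vanishes exactly on $\Gamma$ and equals $|x|^2$ for large $|x|$. Choose a smooth $\chi:\mathbb R\to[0,1]$ that is supported in $(-1,1)$, equals $1$ near $0$, and is nonincreasing on $[0,\infty)$. Define
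$$U(x,y)=g(x)+\chi(y)\big[y^2+w(x)^2(6-2y^2)\big]+(1-\chi(y))\big[1+(y-2)^2\big].$$
Then $b=-\nabla U$ is $C^{d-3}$. It differs from $-2(x,y)$ by a bounded field, so (D) holds. We have $U\ge0=U(p,0)$, and $\mu^\varepsilon$ has density proportional to $e^{-2U/\varepsilon^2}$. Therefore
$$\emptyset\ne Z=\{U=0\}\subset\Gamma\times\{0\}.$$

The set $\Gamma\times\{0\}$ is connected and consists of equilibria. An attractor contains every equilibrium in its open basin. So any attractor meeting $Z$ contains all of $\Gamma\times\{0\}$.

The line $\{q\}\times\mathbb R$ is invariant. For $0<y<2$,
$$\partial_yU(q,y)=\chi'(y)(1+4y-2y^2)-2y\chi(y)+2(1-\chi(y))(y-2)<0 .$$
Hence an orbit runs from $(q,0)$ to $(q,2)$. An attractor is closed and contains the unstable sets of its equilibria. So every quasi-attractor meeting $Z$ contains $(q,2)$.

On $\{y\ge1\}$ we have $\dot y=-2(y-2)$. Thus for small $r$, no $(r,1)$-chain leads from $(q,2)$ to $Z$. A quasi-attractor meeting $Z$ is therefore not chain transitive. ∎
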